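\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs,array}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N_0}
\numberwithin{equation}{section}
\title{Monotonicity for closed sets over numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $f_\gamma$ be the number of numerical semigroups of genus $3\gamma$
with $\gamma$ even gaps. Bras-Amor\'os introduced the sequence
$1,2,7,23,68,\ldots$ in 2012 as a count of closed sets over semigroups of
genus $\gamma$, and left open whether it is increasing. We prove that it
is. In fact $f_{\gamma+1}\ge2f_\gamma$ for every $\gamma\ge0$, with
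equality only at $\gamma=0$. Her conjecture $n_{g,r}\le n_{g+1,r}$ on
semigroups of genus $g$ and ordinarization number $r$ follows for all
$r\ge g/3+1$. The proof encodes a semigroup and one of its ideals by a
single word. Appending a letter is an injection outside an exceptional
family. Two reflections, one for the semigroup and one for the ideal, show
that this family has at most $0.52(1+\sqrt3)^\gamma$ members in every
genus. The arithmetic needed for monotonicity can be done by hand. The
factor two also uses the published values through $\gamma=14$.
\end{abstract}
\maketitle

\section{Introduction}

A numerical semigroup is a cofinite subset $T\subseteq\N$ that contains
$0$ and is closed under addition. The missing integers are its gaps, and
their number is its genus $g(T)$. A finite set $B\subseteq\N$ is
\emph{$T$-closed} if $b+t\in B$ or $b+t>\max B$ for all $b\in B$ and
$t\in T$. Write
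\[
 f_\gamma=\#\{(T,B):g(T)=\gamma,\ B\text{ is $T$-closed},\
                    0\in B,\ |B|=\gamma+1\}.
\]
Bras-Amor\'os introduced these numbers and computed the values in
Table~\ref{tab:values}, leaving open whether the sequence keeps
increasing~\cite{Bras}. Bernardini and Torres showed that, for each
$g\ge3\gamma$, there are exactly $f_\gamma$ semigroups of genus $g$ with
$\gamma$ even gaps~\cite[Sections~3--4]{BT}. We settle the monotonicity
question.

\begin{theorem}\label{thm:main}
The sequence $(f_\gamma)_{\gamma\ge0}$ is strictly increasing. Moreover,
$f_{\gamma+1}>f_\gamma+f_{\gamma-1}$ for every $\gamma\ge1$.
\end{theorem}

The proof needs no enumeration of semigroups. Together with the published
values in Table~\ref{tab:values}, the same estimates determine the least
ratio of consecutive terms.

\begin{theorem}\label{thm:double}
For every $\gamma\ge0$ we have $f_{\gamma+1}\ge2f_\gamma$, with equality
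only at $\gamma=0$.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The values computed in~\cite{Bras}; see also~\cite{OEIS}.}
\label{tab:values}
\begin{tabular}{@{}l*{8}{r}@{}}
\toprule
$\gamma$&0&1&2&3&4&5&6&7\\
$f_\gamma$&1&2&7&23&68&200&615&1764\\
\midrule
$\gamma$&8&9&10&11&12&13&14&\\
$f_\gamma$&5060&14626&41785&117573&332475&933891&2609832&\\
\bottomrule
\end{tabular}
\end{table}

The question comes from a conjecture on ordinarization numbers. The
ordinarization number of a semigroup $S$ of genus $g$ is $|S\cap[1,g]|$;
it is at most $\lfloor g/2\rfloor$. Let $n_{g,r}$ count the semigroups of
genus $g$ with ordinarization number $r$. Bras-Amor\'os conjectured that
$n_{g,r}\le n_{g+1,r}$ for all $g,r$, and proved in~\cite{Bras} that
\begin{equation}\label{eq:stable}
 n_{g,r}=f_{\lfloor g/2\rfloor-r}
 \qquad\bigl((g+2)/3\le r\le\lfloor g/2\rfloor\bigr).
\end{equation}
Her table then gives the conjecture for
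$r\ge\max\{g/3+1,\lfloor(g+1)/2\rfloor-14\}$. This covers a bounded number
of nonzero counts in each genus. Theorem~\ref{thm:main} removes the second
restriction.

\begin{corollary}\label{cor:ord}
If $r\ge g/3+1$, then $n_{g,r}\le n_{g+1,r}$.
\end{corollary}

We identify the pairs $(T,B)$ with pairs consisting of a semigroup and a
normalized ideal, and divide these into $t_\gamma$ \emph{shallow} pairs
and $e_\gamma$ \emph{exceptional} pairs. The shallow pairs inject into the
next genus and leave at least $t_\gamma+2t_{\gamma-1}$ targets unused.
Hence
\begin{equation}\label{eq:master}
 f_{\gamma+1}-f_\gamma\ge t_\gamma+2t_{\gamma-1}-e_\gamma
 \qquad(\gamma\ge1).
\end{equation}
What is needed is an upper bound on $e_\gamma$ that is small enough in
every genus.

Section~\ref{sec:injection} constructs the injection.
Section~\ref{sec:ideals} reflects an ideal about its largest gap and bounds
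the number of such ideals by a product of weights on the Kunz coordinates
of $T$. Section~\ref{sec:majorant} sums these weights using the reflection
about the largest gap of $T$. Section~\ref{sec:coefficients} bounds all
coefficients of the resulting series at once, and Section~\ref{sec:final}
makes the comparison. The numerical inputs are listed in
Appendix~\ref{app:numbers}.

Several of the tools are known for semigroups without an ideal. Eliahou
and Fromentin obtained injections at depth at most three that amount to
appending a Kunz coordinate~\cite{EF}. Reflection about a maximal
coordinate is used by Bacher~\cite{Bacher} and Zhu~\cite{Zhu}; our series
$K_k$ are weighted forms of those in~\cite[Proposition~9.1]{Bacher}.
The comparison of exceptional sources with unused targets is the scheme of
Liu's computer-assisted proof that the number $n_g$ of semigroups of genus
$g$ is nondecreasing~\cite{Liu}. Liu also retains two reflections, both
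belonging to the semigroup. Kunz coordinates for ideals are due to
Casabella, D'Anna and Garc\'ia-S\'anchez~\cite{CDG}.

Monotonicity of $n_g$ does not by itself give Theorem~\ref{thm:main},
because different semigroups carry very different numbers of closed sets.
Bernardini and Torres proved
$(\gamma+1)n_\gamma\le f_\gamma\le2^\gamma n_\gamma$, together with some
refinements~\cite[Section~4]{BT}. Their upper and lower bounds are
exponentially far apart.

\section{Words for pairs and a partial injection}\label{sec:injection}

A \emph{normalized ideal} of $T$ is a set $I\subseteq\N$ with $0\in I$ and
$I+T\subseteq I$. In particular, $T\subseteq I$. Let $\mathcal P_\gamma$
be the set of pairs $(T,I)$ with $g(T)=\gamma$. We call $\gamma$ the genus
of the pair.

\begin{lemma}\label{lem:closed}
For every $\gamma\ge0$, $f_\gamma=|\mathcal P_\gamma|$.
\end{lemma}
\begin{proof}
If $(T,B)$ is counted by $f_\gamma$, then $I=B\cup\{h:h>\max B\}$ is a
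normalized ideal, and $B$ consists of its $\gamma+1$ least elements.
Conversely, the $\gamma+1$ least elements of a normalized ideal $I$ form a
$T$-closed set $B$. For $h>\max B$, one of the $\gamma+1$ positive integers
$h-b$ with $b\in B$ belongs to $T$, so $h\in I$. The two constructions are
therefore mutually inverse.
\end{proof}

Let $m$ be the least positive element of $T$. For $1\le i<m$, write the
least elements of $T$ and $I$ congruent to $i$ modulo $m$ as $i+mx_i$ and
$i+my_i$. The \emph{word} of $(T,I)$ is
\[
 (x_1,y_1)(x_2,y_2)\cdots(x_{m-1},y_{m-1}).
\]
The pair $(\N,\N)$ has the empty word. The following description is known;
for the ideal coordinates see~\cite[Section~4]{CDG}.

\begin{lemma}\label{lem:words}
A word of length $m-1$ with integer entries represents a pair if and only
if $x_i\ge1$ and $0\le y_i\le x_i$ for all $i$, and
\begin{align}
 x_i+x_j&\ge x_{i+j},& y_i+x_j&\ge y_{i+j}&&(i+j<m),\label{eq:noncarry}\\
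 x_i+x_j+1&\ge x_{i+j-m},& y_i+x_j+1&\ge y_{i+j-m}&&(i+j>m).\label{eq:carry}
\end{align}
The case $i=j$ is included. The pair is unique and has genus $\sum_ix_i$.
\end{lemma}
\begin{proof}
Both sets contain $0$ and are stable under addition of $m$, so the word
determines them. The conditions $0\le y_i\le x_i$ say that
$T\subseteq I\subseteq\N$. Given these, it suffices to test $T+T\subseteq T$
and $I+T\subseteq I$ on the least elements of nonzero residue classes.
Sums divisible by $m$ impose no condition, and the others give
\eqref{eq:noncarry} and~\eqref{eq:carry}. Finally, $T$ has $x_i$ gaps in
class $i$.
\end{proof}

Put $q=\max_ix_i$ and $s=\max_iy_i$, with $q=s=0$ for the empty word.
Then $s\le q$. A pair is \emph{shallow} if $q\le3$ and $s\le2$, and
\emph{exceptional} otherwise. Let $t_\gamma$ and $e_\gamma$ count the two
kinds in $\mathcal P_\gamma$. Throughout,
\[
 \lambda=1+\sqrt3,\qquad \rho=\lambda^{-1}=\frac{\sqrt3-1}{2},
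 \qquad\text{so that}\quad\lambda^2=2\lambda+2.
\]

\begin{proposition}\label{prop:append}
Appending any of $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ to the word of a
shallow pair gives the word of a shallow pair. Consequently
\begin{equation}\label{eq:recurrence}
 t_{\gamma+1}\ge2t_\gamma+2t_{\gamma-1}\quad(\gamma\ge1),
 \qquad t_\gamma\ge2\lambda^{\gamma-1}\quad(\gamma\ge0).
\end{equation}
\end{proposition}
\begin{proof}
The left sides of~\eqref{eq:carry} are at least $3$ and $2$, respectively.
Thus~\eqref{eq:carry} holds whenever $q\le3$ and $s\le2$, whatever the
length of the word. The old instances of~\eqref{eq:noncarry} do not change.
The new instances have the appended letter on the right, and their left
sides are at least $2$ and $1$. They hold for each of the four letters.

Removing the last letter recovers the source, so the four maps are
injective with disjoint images. Two raise the genus by one and two raise it
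by two. This proves the recurrence inequality. The second bound follows by
induction from $t_0=1$ and $t_1=2$.
\end{proof}

Appending $(1,0)$ is our partial injection. The other three letters supply
the unused targets in~\eqref{eq:master}. Some restriction on the source is
necessary. For example, $T=I=\langle3,5\rangle$ has word $(3,3)(1,1)$, and
after appending $(1,0)$ we would have $y_3+x_2+1=2<y_1$.

The exceptional pairs form three disjoint sectors:
\begin{equation}\label{eq:sectors}
 \text{(1) }q=s\in\{3,4\};\qquad
 \text{(2) }q=4,\ s\le3;\qquad
 \text{(3) }q\ge5.
\end{equation}
The next three sections bound their total size.

\section{Counting ideals at a fixed pivot}\label{sec:ideals}

For positive integers $s,x,x'$, define
\[
 c_s(x,x')=\max\{0,\ \min(x,s)+\min(x',s)-s+1\},\qquad
 w_s(x)=\frac{(\min(x,s)+1)^2}{s+1}.
\]
On the letters $1,2,3,4$, the first three weights are
\[
 w_1=(2,2,2,2),\qquad w_2=(\tfrac43,3,3,3),\qquad w_3=(1,\tfrac94,4,4).
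\]
The \emph{ideal pivot} of a nonempty word is the last position $h$ with
$y_h=s$. Its \emph{semigroup pivot} is the last position $p$ with $x_p=q$.

\begin{lemma}\label{lem:ideals}
Fix $T$, an integer $s\ge2$, and a position $h$. There is no normalized
ideal with maximum coordinate $s$ and pivot $h$ unless $x_h\ge s$. In that
case their number is at most
\begin{equation}\label{eq:ideal-pairs}
 \prod_{i<h}c_s(x_i,x_{h-i})\prod_{i>h}c_{s-1}(x_i,x_{m+h-i}),
\end{equation}
and this product is at most
\begin{equation}\label{eq:ideal-weights}
 \prod_{i<h}w_s(x_i)\prod_{i>h}w_{s-1}(x_i).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from $y_h\le x_h$. For $i<h$,
inequality~\eqref{eq:noncarry} gives
\[
 s-\min(x_{h-i},s)\le y_i\le\min(x_i,s).
\]
This leaves $c_s(x_i,x_{h-i})$ values for $y_i$. For $i>h$ we have
$y_i\le s-1$, while~\eqref{eq:carry} gives $y_i\ge s-1-x_{m+h-i}$. The same
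count with $s-1$ in place of $s$ proves~\eqref{eq:ideal-pairs}.

Put $u=\min(x,s)+1$ and $u'=\min(x',s)+1$. From
$(s+1-u)(s+1-u')\ge0$ we get
\[
 c_s(x,x')=\max\{0,u+u'-(s+1)\}\le\frac{uu'}{s+1}=\sqrt{w_s(x)w_s(x')}.
\]
The maps $i\mapsto h-i$ and $i\mapsto m+h-i$ permute the positions before
and after $h$, respectively. Multiplication over all $i\ne h$ therefore
gives~\eqref{eq:ideal-weights}.
\end{proof}

The bound~\eqref{eq:ideal-weights} no longer couples different positions.
We may therefore pair the positions again, this time around the semigroup
pivot. We will also use two simpler bounds, both immediate from
$0\le y_i\le x_i$. At most $\prod_iw_1(x_i)=2^{m-1}$ ideals have $s\le1$.
The total number of normalized ideals is at most $\prod_iv(x_i)$, where
\[
 v(x)=x+1.
\]

\section{A majorant for the exceptional pairs}\label{sec:majorant}

From now on we sum over the coordinates $x_i$ alone, giving a letter $x$
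the factor $z^x$. Write $X\preceq Y$ for coefficientwise inequality of
formal series.

A \emph{block} is a possibly empty word in which the first position is
paired with the last, the second with the second last, and so on. Suppose
that an ordered pair of letters has weighted series $b$, and a central
letter has series $a$. Blocks of all lengths then have series
$(1+a)/(1-b)$.

For the weights in~\eqref{eq:ideal-pairs}, with letters at most $q$, the
block series is
\[
 P_{q,s}=\frac{1+\alpha_{q,s}}{1-\beta_{q,s}},\qquad
 \alpha_{q,s}=\sum_{x=1}^qc_s(x,x)z^x,\qquad
 \beta_{q,s}=\sum_{x,x'=1}^qc_s(x,x')^2z^{x+x'}.
\]
A \emph{$k$-block} has letters in $\{1,\ldots,k\}$, pair sums at least $k$,
and central letter, if any, at least $k/2$. For nonnegative letter weights
$u,u'$, put
\begin{gather*}
 \sigma_k(u)=\sum_{x=1}^ku(x)z^x,\qquad
 a_k(u)=\sum_{k/2\le x\le k}u(x)z^x,\\
 b_k(u,u')=\sum_{\substack{1\le x,x'\le k\\x+x'\ge k}}u(x)u'(x')z^{x+x'},
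 \qquad K_k(u)=\frac{1+a_k(u)}{1-b_k(u,u)}.
\end{gather*}
Thus $K_k(u)$ counts $k$-blocks whose letters all have weight $u$. We also
need blocks that contain the ideal pivot. Let $\mu_s(x)=1$ for $x\ge s$
and $\mu_s(x)=0$ otherwise.

\begin{lemma}\label{lem:marked}
Mark one position of a $k$-block. Give that letter weight $\mu_s$, the
letters before it weight $w_s$, and the letters after it weight $w_{s-1}$.
The series of all such marked blocks is
\[
 M_{k,s}=\frac{N_{k,s}}{1-b_k(w_s,w_{s-1})},
\]
where
\begin{equation}\label{eq:N}
 N_{k,s}=a_k(\mu_s)+b_k(\mu_s,w_{s-1})K_k(w_{s-1})+b_k(w_s,\mu_s)K_k(w_s).
\end{equation}
\end{lemma}
\begin{proof}
Each pair strictly enclosing the mark contributes $b_k(w_s,w_{s-1})$.
Removing these pairs accounts for the denominator. If the mark is central,
only that letter remains, giving the first term of~\eqref{eq:N}. If the
mark is the left member of a pair, its partner and the block between them
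lie after it. This gives the second term. If it is the right member, they
lie before it, which gives the third.
\end{proof}

\begin{proposition}\label{prop:majorant}
We have $\sum_\gamma e_\gamma z^\gamma\preceq H_1+H_2+H_3$, where
\begin{align*}
 H_1&=z^3P_{3,3}P_{3,2}+z^4P_{4,4}P_{4,3},\\
 H_2&=2z^4K_4(w_1)K_3(w_1)\\
 &\quad+z^4\sum_{s=2}^3\Bigl(w_{s-1}(4)M_{4,s}K_3(w_{s-1})
       +K_4(w_s)K_3(w_{s-1})+w_s(4)K_4(w_s)M_{3,s}\Bigr),\\
 H_3&=\sum_{q\ge5}(q+1)z^qK_q(v)K_{q-1}(v).
\end{align*}
\end{proposition}
\begin{proof}
We show that $H_j$ majorizes sector $j$ of~\eqref{eq:sectors}. In the first
sector the letter at the ideal pivot is $x_h=q$. Split the word there and
sum~\eqref{eq:ideal-pairs} over arbitrary left and right blocks with
letters at most $q$. The result is $z^qP_{q,q}P_{q,q-1}$.

In the other sectors, split at the semigroup pivot $p$. Before $p$ the
letters are at most $q$, and~\eqref{eq:noncarry} gives $x_i+x_{p-i}\ge q$.
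After $p$ they are at most $q-1$, and~\eqref{eq:carry} gives
$x_i+x_{m+p-i}\ge q-1$. So the word consists of a $q$-block, the letter
$q$, and a $(q-1)$-block. Summing $\prod_iv(x_i)$ over all words of this
form with $q\ge5$ gives $H_3$.

Now let $q=4$. Ideals with $s\le1$ contribute at most the first term of
$H_2$. For $s\in\{2,3\}$, sum~\eqref{eq:ideal-weights} over all $h$ with
$x_h\ge s$. If $h<p$, the left block is marked, and the letter at $p$ and
the right block have weight $w_{s-1}$. If $h=p$, the two blocks have
weights $w_s$ and $w_{s-1}$, and the letter at $p$ has weight one. If
$h>p$, the left block and the letter at $p$ have weight $w_s$, and the
right block is marked. By Lemma~\ref{lem:marked}, these cases give the
three terms in parentheses.
\end{proof}

\section{A uniform coefficient bound}\label{sec:coefficients}

For a series $X$ with nonnegative coefficients, put
\[
 \widehat X_n=\rho^n[z^n]X,\qquad
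 \|X\|_1=\sum_n\widehat X_n=X(\rho),\qquad
 \|X\|_\infty=\sup_n\widehat X_n.
\]
The convolution formula gives
\begin{equation}\label{eq:convolution}
 \|XY\|_\infty\le\|X\|_1\|Y\|_\infty.
\end{equation}
Our aim is the following estimate.

\begin{theorem}\label{thm:exceptional}
For every $\gamma\ge0$, $e_\gamma\le0.52\,\lambda^\gamma$.
\end{theorem}

Evaluating the majorant at $\rho$ would give too large a constant. In each
of its terms we will instead estimate two geometric factors together in
the supremum norm.

\subsection{Geometric factors}

\begin{lemma}\label{lem:renewal}
Let $X,b$ have nonnegative coefficients, with $b(0)=0$, and let $C>0$. If
\[
 \widehat X_n\le C\Bigl(1-\sum_{j=1}^n\widehat b_j\Bigr)\qquad(n\ge0),
\]
then $\|X/(1-b)\|_\infty\le C$.
\end{lemma}
\begin{proof}
The quotient $Y$ satisfies
$\widehat Y_n=\widehat X_n+\sum_{j=1}^n\widehat b_j\widehat Y_{n-j}$.
Induction on $n$ gives $\widehat Y_n\le C$.
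\end{proof}

For a block series, the hypothesis is a finite check. Suppose that
$X=(1+a)/(1-b)$, where $\deg a\le\deg b=d$ and $\|b\|_1\le1$. Then
\begin{equation}\label{eq:block-recurrence}
 \widehat X_0=1,\qquad
 \widehat X_n=\widehat a_n+\sum_{j=1}^n\widehat b_j\widehat X_{n-j}
 \quad(n\ge1).
\end{equation}
For $n>d$, the term $\widehat X_n$ is at most the largest of the preceding
$d$ terms. Hence its supremum over $n\ge n_0\ge1$ is attained in
$n_0\le n<n_0+d$. Put $G_s=1/(1-b_3(w_s,w_{s-1}))$.
Tables~\ref{tab:polynomials} and~\ref{tab:coefficients} now give
\begin{equation}\label{eq:tails}
\begin{array}{c|ccccccc}
 X&P_{3,2}&K_3(w_1)&K_3(w_2)&K_3(w_3)&K_4(v)&G_2&G_3\\\hline
 n_0&4&4&4&4&5&1&1\\
 \sup_{n\ge n_0}\widehat X_n\le{}&0.5291&0.260&0.356&0.235&0.351&0.425&0.295
\end{array}
\end{equation}
All seven series also satisfy $\|X\|_\infty=1$.

\begin{lemma}\label{lem:unit}
Each of the following series has supremum norm at most one:
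\begin{enumerate}
\item $P_{q,q-1}/(1-\beta_{q,q})$, for $q\in\{3,4\}$;
\item $K_3(w_j)/(1-b)$, for $j\in\{1,2\}$, where $b=b_4(w_s,w_s)$ with
 $s\in\{1,2,3\}$, or $b=b_4(w_s,w_{s-1})$ with $s\in\{2,3\}$;
\item $K_{q-1}(v)/(1-b_q(v,v))$, for $q\ge5$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we check Lemma~\ref{lem:renewal} with $C=1$.

(1) The polynomial $\beta_{3,3}$ begins with $2z^3$, so the degrees below
three cause no difficulty. In degree three we have $0.5885<1-2\rho^3$. In
higher degrees,
\[
 0.5291<0.5298\le1-\|\beta_{3,3}\|_1.
\]
For $q=4$, write $P_{4,3}-1=(\alpha_{4,3}+\beta_{4,3})/(1-\beta_{4,3})$.
The numerator has supremum norm $6\rho^3<0.2943$. By~\eqref{eq:convolution},
\[
 \|P_{4,3}-1\|_\infty\le\frac{0.2943}{1-0.5994}<0.735<1-\|\beta_{4,4}\|_1.
\]

(2) Each of these polynomials $b$ begins in degree four and has
$\|b\|_1<0.56$, by Table~\ref{tab:masses}. From degree four onward,
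\eqref{eq:tails} bounds the normalized coefficients of the numerator by
$0.356<0.44$.

(3) The polynomial $b_5(v,v)$ begins in degree five, and
\[
 \|b_5(v,v)\|_1=\|\sigma_5(v)\|_1^2-4\rho^2-12\rho^3-25\rho^4<0.557.
\]
Since $0.351<0.443$, the case $q=5$ follows from~\eqref{eq:tails}.

For the remaining cases, define
\[
 a_*=\sum_{x\ge3}(x+1)z^x,\qquad
 b_*=\bigl((1-z)^{-2}-1\bigr)^2-4z^2-12z^3-25z^4=44z^5+70z^6+\cdots.
\]
For $k\ge5$ we have $a_k(v)\preceq a_*$ and $b_k(v,v)\preceq b_*$, so
\[
 K_k(v)-1\preceq\frac{a_*+b_*}{1-b_*}.
\]
Here $\|a_*\|_1<0.3541$ and $\|b_*\|_1<0.6412$. The numerator begins with
$4z^3+5z^4+50z^5+77z^6$, and its later terms sum to less than $0.2$ at
$\rho$. Its normalized coefficient in degree five is less than $0.33$, and
all the others are less than $0.2$. The inequalities
\[
 0.33<0.6\,(1-44\rho^5),\qquad 0.2<0.6\,(1-0.6412)
\]
allow us to apply Lemma~\ref{lem:renewal} with $C=0.6$. Thus
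$\|K_k(v)-1\|_\infty\le0.6$ for $k\ge5$. Finally, for $q\ge6$,
\[
 \|b_q(v,v)\|_1\le\|b_*\|_1-44\rho^5<0.4,
\]
which completes the check with $C=1$.
\end{proof}

\subsection{The marked right block}

When the ideal pivot follows the semigroup pivot, both of the geometric
factors that we estimate together belong to the right block.

\begin{lemma}\label{lem:marked-bound}
We have $\|M_{3,2}\|_\infty<0.63$ and $\|M_{3,3}\|_\infty<0.121$.
\end{lemma}
\begin{proof}
Dropping the lower bounds on the marked pair or marked central letter in
\eqref{eq:N} gives
\[
 M_{3,s}\preceq\sigma_3(\mu_s)Y_s,\qquad
 Y_s=G_s+\sum_{j=s-1}^{s}\sigma_3(w_j)K_3(w_j)G_s.
\]
Let $\kappa_j$ be the bound for $K_3(w_j)$ in~\eqref{eq:tails}. We claim
that
\[
 \|K_3(w_j)G_s\|_\infty\le
 \max\Bigl\{1,\frac{\kappa_j}{1-\|b_3(w_s,w_{s-1})\|_1}\Bigr\}.
\]
With this constant, the hypothesis of Lemma~\ref{lem:renewal} is immediate
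for $n\le2$ and $n\ge4$. For $n=3$ it follows from $0.540<1-0.425$.

The denominator in the claim is at least $0.2184$ for $s=2$ and at least
$0.2829$ for $s=3$. The series $Y_s$ has constant term one. In positive
degrees, \eqref{eq:convolution} and~\eqref{eq:tails} bound its normalized
coefficients by
\begin{align*}
 0.425+1.0981\cdot1.191+1.0371\cdot1.631&<3.425&&(s=2),\\
 0.295+1.0371\cdot1.259+0.8637&<2.465&&(s=3).
\end{align*}
Multiply by $\|\sigma_3(\mu_2)\|_1=\rho^2+\rho^3<0.1831$ and
$\|\sigma_3(\mu_3)\|_1=\rho^3<0.04904$, respectively.
\end{proof}

\subsection{Summation over the sectors}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
We bound the supremum norm of each term in
Proposition~\ref{prop:majorant}. For the two terms containing $M_{3,s}$,
apply~\eqref{eq:convolution} with $Y=M_{3,s}$ and use
Lemma~\ref{lem:marked-bound}.

In every other term, take $Y$ to be the right-block series divided by the
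displayed denominator of the left-block series. Lemma~\ref{lem:unit} gives
$\|Y\|_\infty\le1$. It remains to evaluate the pivot factor and the
numerator of the left block at $\rho$. For example,
\[
 \|z^3P_{3,3}P_{3,2}\|_\infty
 \le\rho^3\bigl(1+\|\alpha_{3,3}\|_1\bigr)
    \Bigl\|\frac{P_{3,2}}{1-\beta_{3,3}}\Bigr\|_\infty
 \le1.4642\,\rho^3.
\]
For $H_3$ we use $\|a_5(v)\|_1<0.3254$, the bound
$\|a_q(v)\|_1\le\|a_*\|_1<0.3541$, and
$\sum_{q\ge6}(q+1)\rho^q<0.0288$. Table~\ref{tab:sum} lists all the
contributions. Their sum is less than $0.52$, and hence
$e_\gamma\rho^\gamma\le0.52$ for every $\gamma$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Bounds for the supremum norms of the terms of $H_1+H_2+H_3$.}
\label{tab:sum}
\begin{tabular}{@{}lllr@{}}
\toprule
Series&Case&Estimate&Upper bound\\
\midrule
$H_1$&$q=s=3$&$\rho^3\cdot1.4642$&$0.0719$\\
&$q=s=4$&$\rho^4\cdot1.3709$&$0.0247$\\
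\midrule
$H_2$&$s\le1$&$2\rho^4\cdot1.4020$&$0.0504$\\
&$s=2$, $h<p$&$2\rho^4\cdot1.045$&$0.0376$\\
&$s=2$, $h=p$&$\rho^4\cdot1.6029$&$0.0288$\\
&$s=2$, $h>p$&$3\rho^4\cdot3.641\cdot0.63$&$0.1236$\\
&$s=3$, $h<p$&$3\rho^4\cdot0.539$&$0.0291$\\
&$s=3$, $h=p$&$\rho^4\cdot1.5694$&$0.0282$\\
&$s=3$, $h>p$&$4\rho^4\cdot3.273\cdot0.121$&$0.0285$\\
\midrule
$H_3$&$q=5$&$6\rho^5\cdot1.3254$&$0.0523$\\
&$q\ge6$&$0.0288\cdot1.3541$&$0.0390$\\
\midrule
Total&&&$0.5141$\\
\bottomrule
\end{tabular}
\end{table}

\section{The comparison of consecutive terms}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $2/\lambda=\sqrt3-1>0.52$, Proposition~\ref{prop:append} and
Theorem~\ref{thm:exceptional} give $e_\gamma<t_\gamma$ for all
$\gamma\ge0$. Thus $f_\gamma=t_\gamma+e_\gamma<2t_\gamma$. For
$\gamma\ge1$, we conclude from~\eqref{eq:recurrence} that
\[
 f_{\gamma+1}\ge t_{\gamma+1}\ge2t_\gamma+2t_{\gamma-1}
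 >f_\gamma+f_{\gamma-1}.
\]
Also $f_1=2>1=f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Table~\ref{tab:values} settles $\gamma\le13$. Its last two entries satisfy
\begin{align*}
 f_{13}=933891&>917000>0.52\,(\lambda^{13}+\lambda^{14}),\\
 f_{14}=2609832&>2505000>0.52\,(\lambda^{14}+\lambda^{15}).
\end{align*}
Subtracting the bound of Theorem~\ref{thm:exceptional} shows that
$t_j>0.52\,\lambda^{j+1}$ for $j=13,14$. By~\eqref{eq:recurrence} and
$\lambda^2=2\lambda+2$, this holds for every $j\ge13$. For $\gamma\ge14$
we therefore have $t_{\gamma-1}>e_\gamma$, and
\[
 f_{\gamma+1}\ge2t_\gamma+2t_{\gamma-1}>2t_\gamma+2e_\gamma=2f_\gamma.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ord}]
If $r>\lfloor g/2\rfloor$, then $n_{g,r}=0$. Otherwise the hypothesis
$r\ge(g+3)/3$ lets us apply~\eqref{eq:stable} in both genera. Hence
\[
 n_{g,r}=f_{\lfloor g/2\rfloor-r}
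 \le f_{\lfloor(g+1)/2\rfloor-r}=n_{g+1,r}
\]
by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The values in Table~\ref{tab:values} also satisfy
\[
 f_{\gamma+1}\ge2f_\gamma+2f_{\gamma-1}.
\]
We have proved this inequality only for the shallow counts $t_\gamma$. For
all pairs, one would need further targets, since the four append maps have
no room left for the exceptional sources.

Corollary~\ref{cor:ord} covers the whole range in which~\eqref{eq:stable}
applies to both genera. For smaller $r$, the count $n_{g,r}$ is not in
general a term of $(f_\gamma)$, and the present argument does not decide
the ordinarization conjecture there.

\appendix
\section{Numerical material}\label{app:numbers}

Every decimal in the following tables is an upper bound. The quantities
bounded lie in $\mathbb Q(\sqrt3)$, and the powers of $\rho=0.3660254\ldots$
can be computed from $\rho^{n+2}=\rho^n/2-\rho^{n+1}$. In particular,
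$\rho^3<0.04904$, $\rho^4<0.01795$ and $\rho^5<0.00657$.

Table~\ref{tab:polynomials} expands the definitions in
Sections~\ref{sec:majorant} and~\ref{sec:coefficients}.
Table~\ref{tab:coefficients} follows from it by
\eqref{eq:block-recurrence}. For Table~\ref{tab:masses}, use
\[
 b_4(u,u')=\sigma_4(u)\sigma_4(u')-u(1)u'(1)z^2
           -\bigl(u(1)u'(2)+u(2)u'(1)\bigr)z^3.
\]
Its last row comes from~\eqref{eq:N}:
\begin{align*}
 \|N_{4,2}\|_1&\le0.2010+0.1299\cdot2.183+0.1539\cdot3.641<1.045,\\
 \|N_{4,3}\|_1&\le0.0670+0.0731\cdot3.641+0.0627\cdot3.273<0.539.
\end{align*}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Series written in the form $(1+a)/(1-b)$.}
\label{tab:polynomials}
\begin{tabular}{@{}lllrr@{}}
\toprule
Series&$a$&$b$&$\|a\|_1$&$\|b\|_1$\\
\midrule
$P_{3,3}$&$2z^2+4z^3$&$2z^3+12z^4+18z^5+16z^6$&0.4642&0.4702\\
$P_{3,2}$&$z+3z^2+3z^3$&$z^2+8z^3+17z^4+18z^5+9z^6$&0.9151&0.9714\\
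$P_{4,4}$&$z^2+3z^3+5z^4$&$3z^4+16z^5+27z^6+32z^7+25z^8$&0.3709&0.2602\\
$P_{4,3}$&$2z^2+4z^3+4z^4$&$2z^3+12z^4+26z^5+34z^6+32z^7+16z^8$&0.5359&0.5994\\
$K_3(w_1)$&$2z^2+2z^3$&$8z^3+12z^4+8z^5+4z^6$&0.3661&0.6699\\
$K_3(w_2)$&$3z^2+3z^3$&$8z^3+17z^4+18z^5+9z^6$&0.5491&0.8374\\
$K_3(w_3)$&$\frac94z^2+4z^3$&$\frac92z^3+\frac{209}{16}z^4+18z^5+16z^6$&0.4976&0.6119\\
$K_4(v)$&$3z^2+4z^3+5z^4$&$25z^4+44z^5+46z^6+40z^7+25z^8$&0.6879&0.8917\\
$G_2$&$0$&$\frac{26}{3}z^3+\frac{44}{3}z^4+12z^5+6z^6$&0&0.7816\\
$G_3$&$0$&$6z^3+\frac{181}{12}z^4+\frac{75}{4}z^5+12z^6$&0&0.7171\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{The normalized coefficients $\widehat X_n$. For $K_4(v)$, the
bounds at $n=10,11,12$ are $0.284$, $0.245$ and $0.274$.}
\label{tab:coefficients}
\begin{tabular}{@{}l*{9}{l}@{}}
\toprule
$n$&1&2&3&4&5&6&7&8&9\\
\midrule
$P_{3,2}$&0.3661&0.5359&0.5885&0.5206&0.5191&0.5291&0.5246&0.5146&0.5105\\
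$K_3(w_1)$&0&0.268&0.491&0.216&0.158&0.260&0.205&0.137&0.152\\
$K_3(w_2)$&0&0.402&0.540&0.306&0.276&0.356&0.332&0.274&0.272\\
$K_3(w_3)$&0&0.302&0.417&0.235&0.185&0.202&0.186&0.157&0.132\\
$K_4(v)$&0&0.402&0.197&0.539&0.290&0.291&0.240&0.351&0.322\\
$G_2$&0&0&0.425&0.264&0.079&0.196&0.224&0.137&0.131\\
$G_3$&0&0&0.295&0.271&0.124&0.116&0.160&0.146&0.110\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Values at $\rho$ used for the second sector.}
\label{tab:masses}
\begin{tabular}{@{}llll@{}}
\toprule
&$s=1$&$s=2$&$s=3$\\
\midrule
$\|\sigma_3(w_s)\|_1$&1.0981&1.0371&0.8637\\
$\|a_4(w_s)\|_1$&0.4020&0.6029&0.5694\\
$\|b_4(w_s,w_s)\|_1$&0.3577&0.5597&0.5204\\
$\|b_4(w_s,w_{s-1})\|_1$&&0.4549&0.5477\\
$\|K_4(w_s)\|_1$&2.183&3.641&3.273\\
$\|N_{4,s}\|_1$&&1.045&0.539\\
\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
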